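\documentclass[amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mb}{\mathbf}
\newcommand{\rp}{{\rm p}}
\newcommand{\rs}{{\rm s}}
\newcommand{\C}{{\cal C}}
\newcommand{\nn}{\hat{\mathbf n}}
\newcommand{\ee}{\hat{\mathbf e}}
\newcommand{\mm}{\hat{\mathbf m}}
\newcommand{\bb}{\hat{\mathbf b}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Transfer operator and trace formula for free elastic bodies beyond the leading short wave length order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the transfer operator of a smooth, homogeneous and isotropic elastic body with free boundary to all orders in the wave length and in any dimension, and find its first correction in closed form. From it we prove a trace formula for the eigenfrequencies, with an explicit $1/\omega$ correction for mode converting periodic rays. We also obtain the curvature term in the mean density of modes.
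\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the high frequency spectrum of a homogeneous and isotropic elastic body with a smooth, free boundary. At short wave lengths such a body supports pressure and shear rays, which convert into each other on reflection, and Rayleigh waves running along the surface. One would like to express the density of eigenfrequencies through this ray dynamics, with an error that can be controlled and reduced.

For the Helmholtz equation this is well understood. The oscillating part of the density is a sum over periodic orbits \cite{Gut90}, as proved for billiards by Guillemin and Melrose \cite{GM79}. It is generated by Bogomolny's transfer operator \cite{Bog92}, of which a rigorous version for smooth Hamiltonians is given in \cite{SZ02}. The first correction for billiards was computed by Alonso and Gaspard \cite{AG93}.

In elasticity, a trace formula was proposed by analogy in \cite{Cou92} and a transfer operator in \cite{ST02}. Tanner and S\o ndergaard \cite{TS07} derived both from the Navier-Cauchy equation, adapting a method for flexural waves \cite{BH98}. Their derivation is formal, two-dimensional and of leading order. They name higher corrections as a motivation and anticipate a three-dimensional version.

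The rigorous literature is mostly concerned with propagation and reflection \cite{Tay75,Tay79,Yam88,SUV21}. Closest to our local calculation are the work of Bhattacharyya {\em et al} \cite{BHKU}, who determine the lower order reflection symbols at a curved interface between two solids recursively, and Hansen's curvature correction for Rayleigh waves \cite{Han11}. Trace formulae have been obtained under spherical symmetry \cite{HIK}. For the mean density, the surface term is known \cite{DMO60,CFLV}. A curvature term has been claimed in \cite{Liu24}, but it rests on a method of images which was shown in \cite{CFLV} to fail for elasticity.

Here we construct the transfer operator to all orders in every dimension $d\ge2$ and give its first two orders explicitly, Eqs.\ (\ref{a}) and (\ref{Tpos}). We then prove that its traces give the spectral density up to $O(\omega^{-\infty})$, Eq.\ (\ref{main}), without assuming symmetry or convexity. The only periods excluded are those of closed grazing, critical or Rayleigh rays. Finally, we evaluate the first correction for isolated periodic rays, Eq.\ (\ref{corr}), and the curvature term of the mean density, Eq.\ (\ref{b}).

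\section{The transfer operator}
\label{sec:T}

\subsection{Fundamental equations}

Let $\Omega\subset\mathbb R^d$ be bounded and connected, with $C^\infty$ boundary $\C$. We take unit density, $\mu>0$, $d\lambda+2\mu>0$ and time dependence $e^{-i\omega t}$. The displacement solves
\beq
{\cal L}\mb u\equiv-\mu\Delta\mb u-(\lambda+\mu)\nabla(\nabla\cdot\mb u)=\omega^2\mb u .
\eeq
Put $c_\rp^2=\lambda+2\mu$, $c_\rs^2=\mu$, $\kappa=c_\rp/c_\rs>1$ and $k_l=\omega/c_l$ for $l=\rp,\rs$. We split
\beq
\mb u=\nabla\Phi+\mb v,\qquad \Phi=-k_\rp^{-2}\,\nabla\cdot\mb u,\qquad\nabla\cdot\mb v=0 .
\eeq
Then $\phi_\rp=k_\rs\Phi$ and the Cartesian components of $\phi_\rs=\mb v$ solve Helmholtz equations with wave numbers $k_\rp$ and $k_\rs$.

Let $\nn$ be the outward normal and $y$ the distance from $\C$, negative inside. Let $W=\nabla_\C\nn$ be the curvature tensor, positive for a ball, and $H={\rm tr}\,W$. The normal and tangential parts of the traction $\mb t(\mb u)$ are
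\beq\label{trac}
t_n=-\omega^2\Phi-2\mu\,(\nabla_\C\cdot\mb u_T+Hu_n),\qquad
\mb t_T=\mu\,(\partial_y\mb u_T+\nabla_\C u_n-W\mb u_T).
\eeq
The eigenfrequencies $\omega_j$ and the orthonormal modes $\mb u_j$ belong to the boundary condition $\mb t(\mb u)=0$.

\subsection{Boundary integral equations}

\subsubsection{General set-up}

We use semiclassical pseudodifferential operators on $\C$, with tangential momentum $\bs\xi=p\,\ee$ of order $\omega$ and $|\ee|=1$. Identities are meant microlocally, that is, near a given point $(\alpha,\bs\xi)$, $\alpha\in\C$, and up to $O(\omega^{-\infty})$. The sign $\simeq$ means that the two leading orders in $\omega$ agree. We set
\[
K=\ee\cdot W\ee,\qquad \bs\tau=W\ee-K\ee,\qquad H_\perp=H-K,\qquad q_l=\sqrt{k_l^2-p^2},
\]
with $q_l=i|q_l|$ for $p>k_l$, and write $W_\perp$ for the block of $W$ orthogonal to $\ee$. Thus $K$ is the curvature in the plane of incidence and $\bs\tau$ is the geodesic torsion.

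The (left) symbol of an operator at $\alpha$ will always be taken in geodesic normal coordinates centred at $\alpha$, using $\nn$ and a tangent frame $\ee_a$ which is parallel along geodesics through $\alpha$. All our leading symbols are built from $\bs\xi$ and the metric alone. Their first position derivatives therefore vanish at $\alpha$, and so does the first derivative term in the composition formula. Hence {\em to the two leading orders, symbols multiply like matrices}.

For $p\ne k_l$ the Helmholtz operator factorises near $\C$ \cite{Tay75}. If $p<k_l$, every solution is the sum of a wave arriving at the boundary $(+)$ and a wave leaving it $(-)$. Each is determined by its boundary value and obeys $\partial_y\phi=N_l^\pm\phi$. If $p>k_l$, only the wave $(-)$ occurs, and it is evanescent. The operators $N_l^\pm$ solve
\beq\label{ricc}
N^2+\partial_yN+HN+\Delta_y+k_l^2=0,
\eeq
where $H$ and the Laplacian $\Delta_y$ refer to the parallel surface at distance $y$. The leading symbol is $\nu_l=\nu_l^\pm=\pm iq_l$. Every further order follows from the preceding ones on dividing by $2\nu_l$. Since $\partial_yp^2=-2Kp^2$, the first step gives
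\beq\label{N}
N_l\simeq\nu_l+\frac12\Big(\frac{Kp^2}{\nu_l^2}-H\Big)
=\nu_l+\frac{Kk_l^2}{2\nu_l^2}-\frac{H_\perp}{2}.
\eeq

As in \cite{TS07}, we carry waves across the body by single layer potentials. The outgoing Green function of $-\Delta-k_l^2$ at distance $L$ is
\beq\label{G}
G_l=\frac i4\Big(\frac{k_l}{2\pi L}\Big)^{\frac d2-1}H^{(1)}_{\frac d2-1}(k_lL)
\simeq\frac{i}{2k_l}\Big(\frac{k_l}{2\pi iL}\Big)^{\frac{d-1}2}e^{ik_lL}
\Big[1+\frac{i(d-1)(d-3)}{8k_lL}\Big].
\eeq
A single layer potential is continuous across $\C$ and radiates to both sides, and its normal derivative jumps by the layer density. The leaving wave with boundary value $\phi^-_l$ therefore has the density $J_l\phi_l^-$, where $J_l=N_l^--N_l^+$. Consider a chord in $\Omega$ from $\alpha$ to $\beta$, transversal at both ends. A given solution differs from this potential by a solution with no leaving wave at $\alpha$, and so with no arriving wave at $\beta$. Thus, to all orders,
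\beq\label{prop}
\phi_l^+(\beta)=\int_\C G_l(\beta,\alpha)\,(J_l\phi_l^-)(\alpha)\,d\alpha .
\eeq
The correction in (\ref{N}) is the same for both signs, so $J_l\simeq-2iq_l$.

\subsubsection{The reflection matrix in momentum representation}

The derivative of the moving frame along $\ee_a$ is given by $\mb C_a\mb v=v_nW\ee_a-(\mb v\cdot W\ee_a)\nn$. Since $N_\rs$ acts on Cartesian components, its symbol in this frame is $\simeq N_\rs-i\xi_a\mb C_a/\nu_\rs$, with summation over repeated indices. That is,
\beq\label{dv}
\partial_y\mb v_T\simeq N_\rs\mb v_T-\frac{i}{\nu_\rs}v_nW\bs\xi,\qquad
\partial_yv_n\simeq N_\rs v_n+\frac{i}{\nu_\rs}\mb v_T\cdot W\bs\xi .
\eeq
The divergence of a wave $(\pm)$ is again a wave $(\pm)$, so it vanishes if it vanishes on $\C$. This is the condition $\partial_yv_n+Hv_n+\nabla_\C\cdot\mb v_T=0$, which determines $v_n$ from $\mb v_T$ to all orders. The independent amplitudes are thus $\mb f=(k_\rs\Phi,\mb v_T)$.

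To display the symbols we introduce a shear amplitude $\Psi$ in the plane of incidence (SV) and an amplitude $\bs\Xi\perp\ee,\nn$ (SH). The divergence condition is solved by
\beq\label{pol}
\mb v_T=-\tilde N\Psi\,\ee+k_\rs\bs\Xi,\qquad
v_n\simeq ip\Big(\Psi-\frac{k_\rs}{\nu_\rs^2}\,\bs\tau\cdot\bs\Xi\Big),\qquad
\tilde N=N_\rs+H_\perp .
\eeq
This basis is singular at $p=0$, but the operators acting on $\mb f$ are smooth there.

Let $\mb M^\pm$ map the amplitudes of a wave $(\pm)$ to its traction. We insert (\ref{N}), (\ref{dv}) and (\ref{pol}) into (\ref{trac}), using $\partial_y\mb u_T=\nabla_\C u_n-W\mb u_T$ for a gradient field. With $w=k_\rs^2/2-p^2$ we find
\beq\label{M}
\frac1{2\mu}\begin{pmatrix}-t_n\\ \ee\cdot\mb t\\ \mb t_\perp\end{pmatrix}\simeq
\begin{pmatrix}
w+H\nu_\rp&-ip(\tilde N-H)&0\\[2pt]
ip(N_\rp-K)&w+K\nu_\rs&k_\rs^3\bs\tau^t/(2\nu_\rs^2)\\[2pt]
-ip\,\bs\tau&-w\bs\tau/\nu_\rs&k_\rs(N_\rs-W_\perp)/2
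\end{pmatrix}
\begin{pmatrix}\Phi\\ \Psi\\ \bs\Xi\end{pmatrix}.
\eeq
The upper $2\times2$ block has the determinant
\beq\label{D}
D(\nu_\rp,\nu_\rs)\simeq D_0+X\nu_\rp+Y\nu_\rs,\qquad D_0=w^2-p^2\nu_\rp\nu_\rs,
\eeq
where
\beq\label{XY}
X=\frac12\Big(K\frac{k_\rs^4}{q_\rs^2}+H_\perp q_\rs^2\Big),\qquad
Y=\frac12\Big(Kk_\rs^2+K\frac{p^2k_\rp^2}{q_\rp^2}+H_\perp p^2\Big).
\eeq

We call $(\alpha,\bs\xi)$ {\em regular} if $p<k_\rs$ and $p\neq k_\rp$. For leaving waves $D_0=w^2+p^2q_\rp q_\rs$. This is positive for $p<k_\rp$ and has a non-zero imaginary part for $k_\rp<p<k_\rs$. At regular points $\mb M^-$ can thus be inverted to all orders, and the free boundary condition becomes
\beq\label{R}
\mb f^-=\mb R\,\mb f^+,\qquad \mb R=-(\mb M^-)^{-1}\mb M^+ .
\eeq

Let $\mb A$ be the symbol of $\mb R$ in the variables $(\Phi,\Psi,\bs\Xi)$, and let $D^-=D(\nu_\rp^-,\nu_\rs^-)$. Cramer's rule gives
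\[
A_{\rp\rp}\simeq-\frac{D(\nu_\rp^+,\nu_\rs^-)}{D^-},\quad
A_{\rs\rs}\simeq-\frac{D(\nu_\rp^-,\nu_\rs^+)}{D^-},\quad
A_{\rs\rp}\simeq\frac{2pq_\rp w}{D^-},\quad
A_{\rp\rs}\simeq-\frac{2pq_\rs w}{D^-}.
\]
The entries containing $\bs\tau$ follow by first order perturbation. For an arriving SH wave, the first two rows of (\ref{M}) give $(\Phi,\Psi)=(pq_\rs,w)\,k_\rs^3\,\bs\tau\cdot\bs\Xi/(q_\rs^2D^-)$. For arriving pressure and SV waves one solves the last row, using $w^2+p^2q_\rs^2=k_\rs^4/4$.

We normalise to unit energy flux by passing to $(\sqrt{q_\rp}\,\Phi,\sqrt{q_\rs}\,\Psi,\sqrt{q_\rs}\,\bs\Xi)$, and abbreviate $x=p\sqrt{q_\rp q_\rs}$ and $\tilde{\bs\tau}=k_\rs^3\bs\tau/q_\rs^2$. The {\em reflection matrix of a curved free surface} is then
\beq\label{a}
\mb a=\frac1{D^-}\begin{pmatrix}
x^2-w^2-i(q_\rp X-q_\rs Y)&-2xw&x\,\tilde{\bs\tau}^t\\[2pt]
2xw&x^2-w^2+i(q_\rp X-q_\rs Y)&w\,\tilde{\bs\tau}^t\\[2pt]
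-x\,\tilde{\bs\tau}&w\,\tilde{\bs\tau}&D^-\,\mb a_{\rm hh}
\end{pmatrix}+O(\omega^{-2}),
\eeq
with
\beq
D^-\simeq w^2+x^2-i(q_\rp X+q_\rs Y),\qquad
\mb a_{\rm hh}=\mb 1+\frac{i}{q_\rs}\Big(2W_\perp+H_\perp+K\frac{k_\rs^2}{q_\rs^2}\Big).
\eeq
The error is uniform on compact sets of regular points. For $k_\rp<p<k_\rs$ the pressure wave does not propagate, and the first row and column are dropped. In either case, multiplying out shows that $\mb a^\dagger\mb a=\mb 1+O(\omega^{-2})$. Unitarity was not imposed, so this is a check of (\ref{M}).

For $d=2$ the last row and column are absent and $H_\perp=0$. Setting also $K=0$ returns the matrix of \cite{TS07}. For $d\ge3$, the geodesic torsion couples SH waves to pressure and SV waves at order $1/\omega$.

\subsubsection{The kernel in position representation}

Let $\chi_l(\beta,\alpha)$ be smooth cutoffs, compactly supported in the set of chords of type $l$ which run inside $\Omega$ and have regular end points. With $\chi_lG_l$ in place of $G_l$, Eq.\ (\ref{prop}) defines an operator $\mb P:\mb f^-\mapsto\mb f^+$. The transfer operator on amplitudes is $\mb R\mb P$.

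For calculations it is better to let it act on layer densities. Let $\mb B_{ll'}$ map the boundary value of an arriving wave $l'$ to the density of the leaving wave $l$. To two orders, one reads off $(\Phi,\Psi,\bs\Xi)$ from (\ref{pol}) with $\nu^+$, applies $\mb A$, reassembles the wave by (\ref{pol}) with $\nu^-$, and multiplies by $-2iq_l$. We define
\beq\label{T}
\mb T_{ll'}=\mb B_{ll'}\circ\chi_{l'}G_{l'} .
\eeq
This is a cyclic rearrangement of the factors in $\mb R\mb P$, so $\Tr\mb T^n=\Tr(\mb R\mb P)^n$.

An operator with symbol $B$ maps $ge^{iS}$ to
$e^{iS}(Bg-i\partial^aB\,\partial_ag-\frac i2S_{ab}\,\partial^a\partial^bB\,g+\ldots)$,
where $\partial^a=\partial/\partial\xi_a$ and $\bs\xi=\nabla S$, and this is a complete asymptotic series \cite{Hor}. The frame components of a constant vector have the derivative $-\mb C_a\mb v$. Hence
\beq\label{Tpos}
\mb T_{ll'}(\beta,\alpha)\simeq\chi_{l'}G_{l'}\Big[\mb B_{ll'}
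+i\,\partial^a\mb B_{ll'}\Big(\frac{d-1}{2L}L_a+\delta_{l'\rs}\mb C_a\Big)
-\frac{ik_{l'}}2L_{ab}\,\partial^a\partial^b\mb B_{ll'}\Big]_{\xi_a=k_{l'}L_a}.
\eeq
Here $L_a=\mm\cdot\ee_a$ and $L_{ab}=(\delta_{ab}-L_aL_b)/L-(\mm\cdot\nn)W_{ab}$ are the derivatives of the chord length at $\beta$, and $\mm$ is the direction of the chord.

At leading order the factors $q_l$ can be redistributed along a periodic ray, as in \cite{TS07}. Each chord then carries the square root of $\cos\theta_\alpha\cos\theta_\beta/L^{d-1}=|\det\partial_\alpha\partial_\beta L|$, where $\theta_\alpha,\theta_\beta$ are its angles with the normals. For $d=3$, put $\bb=\ee\times\nn$. Then (\ref{pol}) reads $\mb v=k_\rs(i\Psi\,\bb\times\mm+\Xi\,\bb)$ at both ends of a chord. If $\bb$ turns about $\mm$ by the angle $\vartheta$ between these ends, the traces are those of
\beq
\tilde{\mb T}=\frac{|\det\partial_\alpha\partial_\beta L|^{1/2}}{2\pi i}\;\mb a
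\begin{pmatrix}k_\rp e^{ik_\rp L}&0\\0&k_\rs e^{ik_\rs L}\,\mb U\end{pmatrix},\qquad
\mb U=\begin{pmatrix}\cos\vartheta&-i\sin\vartheta\\-i\sin\vartheta&\cos\vartheta\end{pmatrix}.
\eeq
This is the form anticipated in \cite{TS07}, with the rotation of the polarisation made explicit.

\section{The trace formula}

\subsection{Propagation along rays}

The operator $\mb T$ describes regular reflections only. To relate it to the spectrum we must also know where all other waves go.

Near $\C$ we use the phase space coordinates $z=(t,\alpha,y,\omega,\bs\xi)$. Let $V_l$ be the Hamiltonian vector field of $q_l^2$ at fixed $y$, normalised to $\dot t=1$. A straight ray of type $l$ has the velocity $V_l$ plus a normal component $\dot y=\pm c_l^2q_l/\omega$. At a {\em grazing point}, $y=0$ and $p=k_l$, the field $V_l$ generates geodesic motion on $\C$ with speed $c_l$.

An {\em arc} of type $l$ is a Lipschitz curve which is an ordinary billiard trajectory with speed $c_l$, except at grazing points, where its velocity is $V_l$. Arcs may thus glide along $\C$. A {\em ray} is a chain of arcs joined on $\C$ with $\bs\xi$ conserved. We also count as rays the geodesics of $\C$ with $p=k_R$, traversed with the Rayleigh speed $\omega/k_R$. Here $k_R$ is the only zero of $D_0$ with $p>k_\rs$, and it is simple \cite{Tay79}. A ray is {\em regular} if it meets $\C$ at regular points only.

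The velocity of an arc is $V_l+O(q_l/\omega)$, so uniform limits of arcs are arcs. A shear chord next to a conversion has $p\le k_\rp$, so its length is bounded below. Rays of bounded duration therefore have a bounded number of conversions and form a compact family.

Consider now time dependent waves which are composed of frequencies of order $1/h$ and are polynomially bounded in $1/h$. In $z$ we measure $\omega$ and $\bs\xi$ in units of $1/h$. A wave is {\em absent} at a phase space point if it is $O(h^\infty)$ microlocally there, and {\em present} otherwise. For $y=0$ this refers to a tangential cutoff on a collar of $\C$. Let $\mb u$ be absent in the distant past and be driven by a traction $\mb t(\mb u)=\mb g$. We show:

\medskip\noindent
(P) {\em Every point at which $\mb u$ is present is reached by a ray from a point at which $\mb g$ is present.}
\medskip

Statements of this kind go back to Melrose and Sj\"ostrand \cite{MS78}, to Ivrii for systems \cite{Ivr98}, and to \cite{Tay79,Yam88} for elasticity. We give a short proof by the energy method, valid for all $d$ and $\kappa$.

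The set where $\mb u$ is present is closed. It suffices to find in it a short backward ray from any of its points $z_0$ at which $\mb g$ is absent. In the interior this is H\"ormander's propagation theorem for operators of real principal type \cite{Hor}. At a regular point, (\ref{R}) shows that an arriving wave is present. For $p>k_\rs$ we have $\mb M^-\mb f^-=0$. Multiplying by the cofactor matrix and an elliptic factor gives the scalar principal symbol $D_0$. Thus $p=k_R$, and H\"ormander's theorem gives propagation along a Rayleigh ray.

There remains a grazing point, $p=k_l$. Let $l'$ be the other mode. If an arriving wave $l'$ is present, we follow it. Otherwise $\phi_{l'}$ is a wave $(-)$ near $z_0$. The columns of (\ref{M}) belonging to $l'$ are linearly independent at $p=k_l$. The boundary condition therefore expresses the Cauchy data of $\phi_{l'}$ through those of $\phi_l$ by a pseudodifferential operator of order zero. In particular, $z_0$ lies in the set ${\cal S}$ where $\phi_l$ is present.

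We claim that no smooth function $\psi(z)$ with $V_l\psi(z_0)>0$ has a local minimum on ${\cal S}$ at $z_0$. Suppose that one does. We may assume $\psi(z_0)=0$ and, after adding $|z-z_0|^2$, that the minimum is strict. Take a cutoff $b$ which equals $1$ near $z_0$ and has such small support that $|hq_l|\le\eta$ on it. Then $\psi\ge2\delta>0$ on ${\cal S}\cap{\rm supp}\,\nabla b$. Identifying functions of $z$ with tangential operators, put
\[
\tilde\phi=h^{m(\psi-\delta)}\,b\,\phi_l,\qquad\epsilon=mh|\ln h|,
\]
with $m$ large and fixed. Commutators with $b$ contribute $O(h^{m\delta-m_0})$, where $m_0$ does not depend on $m$. We omit such terms in the next three formulae.

After absorbing the square root of the volume element, the wave equation reads $(h^2\partial_y^2+Q)\phi_l=0$. Here $Q$ is tangential and symmetric, with leading symbol $h^2q_l^2$. Conjugation with the weight gives
\beq\label{conj}
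\big[h^2\partial_y^2+Q+2i\epsilon\,h\omega\,c_l^{-2}\,V_l\psi+2\epsilon\,\psi_y\,h\partial_y\big]\tilde\phi
=O(\epsilon^2)\,(\tilde\phi,h\partial_y\tilde\phi).
\eeq
On a half line, $\|\phi'\|^2\le2\|\phi\|\|\phi''\|$ and $|\phi(0)|^2\le2\|\phi\|\|\phi'\|$. For small $h$, Eq.\ (\ref{conj}) therefore implies
\beq\label{small}
\|h\partial_y\tilde\phi\|\le C\eta\|\tilde\phi\|,\qquad
hI\le C\eta\|\tilde\phi\|^2,\qquad
I\equiv\|\tilde\phi\|_\C^2+\|h\partial_y\tilde\phi\|_\C^2,
\eeq
with $C$ independent of $\eta$. All norms include the integration over time.

At the level of leading symbols, (\ref{trac}) and $\nabla\cdot\mb v=0$ give the flux identity
\[
\im\bar{\mb u}\cdot\mb t(\mb u)=\mu\im(\bar\phi_\rp\,\partial_y\phi_\rp+\bar\phi_\rs\cdot\partial_y\phi_\rs).
\]
The left side vanishes, and the flux of the leaving or evanescent mode $l'$ is not positive. The weighted Cauchy data obey the same boundary relations up to relative errors $O(\epsilon)$. Hence $\im\langle\tilde\phi,h\partial_y\tilde\phi\rangle_\C\ge-C\epsilon I$. We now pair (\ref{conj}) with $\tilde\phi$, take the imaginary part and use (\ref{small}). With some $c>0$,
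\beq
c\,\epsilon\|\tilde\phi\|^2\le-h\im\langle\tilde\phi,h\partial_y\tilde\phi\rangle_\C+C\epsilon\eta\|\tilde\phi\|^2
\le C'\epsilon\eta\|\tilde\phi\|^2 .
\eeq
For small $\eta$ the right side can be absorbed, leaving only the omitted terms. The weight exceeds $1$ near $z_0$ and $m$ is arbitrary, so $\phi_l$ is absent at $z_0$. This contradiction proves the claim.

The ray is now obtained by the distance argument of Bony and Brezis and a polygon approximation, cf.\ \cite[Secs.\ 8.5, 24.3]{Hor}. Let $z_1\in{\cal S}$ be a grazing point near $z_0$ and $V=V_l(z_1)$. If $\psi$ has a local minimum on ${\cal S}$ at $z$, then $V\psi\le o(1)|\nabla\psi|$ as $z\to z_1$. At grazing points this follows from the claim. At other points it holds because ${\cal S}$ contains a backward billiard trajectory with velocity $V+o(1)$.

Take for $\psi$ the squared distance from $z_1-sV$. It follows that ${\rm dist}(z_1-sV,{\cal S})$ grows at a rate $o(1)$, so it is $o(s)$, uniformly in $z_1$. Starting at $z_0$, we follow ordinary trajectories backwards in ${\cal S}$, and at each grazing point we jump to a point of ${\cal S}$ nearest to $z_1-sV$. As $s\to0$, a subsequence of these curves converges to an arc in ${\cal S}$ by the Arzel\`a-Ascoli theorem. This proves (P).

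\subsection{The spectral density in terms of the transfer operator}

Let $\rho(\omega)=(2\pi)^{-1}\int\hat\rho(t)e^{i\omega t}dt$ with $\hat\rho\in C_c^\infty(0,\infty)$. We assume that all closed rays with period in ${\rm supp}\,\hat\rho$ are regular. Their chords then form a compact set, and we choose $\chi_l=1$ near it.

We first write the density as a trace over the boundary. Since $({\cal L}-\omega_j^2)(\mb r\cdot\nabla\mb u_j)=2\omega_j^2\mb u_j$, Green's formula gives an identity of Rellich type \cite{Rel40},
\beq
\int_\C\bar{\mb u}_j\cdot\mb t(\mb r\cdot\nabla\mb u_j)=-2\omega_j^2 .
\eeq
An impulse $\mb g=\delta(t)\mb g_0$ excites the wave
$\mb u=\sum_j\omega_j^{-1}\sin(\omega_jt)\langle\mb u_j,\mb g_0\rangle_\C\,\mb u_j$.
For $t>0$, the operator $\mb K(t):\mb g_0\mapsto\mb t(\mb r\cdot\nabla\mb u)$ therefore has the distributional trace
\beq\label{trK}
\Tr\mb K(t)=-2\sum_j\omega_j\sin\omega_jt .
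\eeq

We restrict to positive frequencies of order $1/h$ and to times near ${\rm supp}\,\hat\rho$. Momenta $p\ge C\omega$ with large $C$ contribute $O(h^\infty)$, because the free boundary problem is elliptic there by Korn's inequality. We divide the remaining boundary phase space into small cells. The contribution of a cell to the trace involves the response in that cell to a source in the same cell.

Call a ray {\em returning} if it starts in the cell at $t=0$ and is back in it at one of the times considered. By compactness, if the cells and the time neighbourhood are small enough, every returning ray is close to a closed ray with period in ${\rm supp}\,\hat\rho$. It is then regular, and $\chi_l=1$ near its chords. By (P), cells without returning rays contribute $O(h^\infty)$.

At a reflection point of a returning ray, the exact solution obeys $\mb f^-=\mb R\mb f^++\mb f_0$ with $\mb f_0=(\mb M^-)^{-1}\mb g$. By (P), any arriving wave present there comes from the source, so its chord belongs to a returning ray. Thus $\mb f^+=\mb P\mb f^-$ by (\ref{prop}). It follows that on returning rays
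\beq\label{series}
\mb f^-=\sum_{n\ge1}(\mb R\mb P)^{n-1}\mb f_0,
\eeq
where finitely many terms suffice. Indeed, the difference of the two sides is invariant under $\mb R\mb P$ on these rays, and it can be present only at points reached from the source. If it were present at one reflection of a returning ray, it would be present one chord earlier on such a ray, and eventually before $t=0$. This is impossible.

Next consider the generator of dilations, ${\cal E}=\mb r\cdot\nabla+t\partial_t$. It maps solutions to solutions, preserving the mode and the sign $(\pm)$. Since $\partial_y$ acts as $N_l^\pm$, its action on the amplitudes has the form ${\cal E}^\pm=\mb E^\pm-\omega\partial_\omega$, with pseudodifferential operators $\mb E^\pm(\omega)$ on $\C$. Applying ${\cal E}$ to a wave crossing the body shows that ${\cal E}^+\mb P=\mb P{\cal E}^-$ wherever $\chi_l=1$. For $t>0$ we have $\mb t(t\partial_t\mb u)=0$, and therefore
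\beq
\mb t(\mb r\cdot\nabla\mb u)=\mb M^+{\cal E}^+\mb f^++\mb M^-{\cal E}^-\mb R\mb f^+
=\mb M^-({\cal E}^-\mb R-\mb R{\cal E}^+)\mb P\mb f^-
=\mb M^-[{\cal E}^-,\mb R\mb P]\,\mb f^- .
\eeq

We insert (\ref{series}) and sum over the cells. In cells without returning rays the resulting expression is negligible as well. Now $[{\cal E}^-,\mb R\mb P]=[\mb E^-,\mb R\mb P]-\omega\,\partial_\omega(\mb R\mb P)$. By cyclicity of the trace, both $\mb M^-$ and the commutator with $\mb E^-$ drop out. For the times considered, the Fourier transform of $\Tr\mb K$ is thus
\[
-\omega\sum_n\Tr\big[\partial_\omega(\mb R\mb P)\,(\mb R\mb P)^{n-1}\big]
=-\omega\sum_n\frac1n\,\partial_\omega\Tr\mb T^n .
\]
By (\ref{trK}) it also equals $-2\pi i\,\omega\sum_j\delta(\omega-\omega_j)$. Division by $\omega$ does not move singularities in time, and we arrive at our main result.

\medskip\noindent
{\em If all closed rays with period in ${\rm supp}\,\hat\rho$ are regular, then as $\omega\to\infty$}
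\beq\label{main}
\sum_j\rho(\omega-\omega_j)=\frac1{2\pi i}\sum_{n=1}^{n_0}\frac1n\,
\big(\rho*\partial_\omega\Tr\mb T^n\big)(\omega)+O(\omega^{-\infty}).
\eeq
Here $n_0$ is any sufficiently large integer, and $\mb T$ is cut off smoothly at low frequencies.
\medskip

The rays need not be isolated, so families and bifurcations are included. If there is no closed ray with period in ${\rm supp}\,\hat\rho$, the sum is $O(\omega^{-\infty})$. This is the Poisson relation for a free elastic body.

\subsection{Isolated periodic rays}

Fix the modes $l_1,\ldots,l_n$ and local coordinates for $\alpha_1,\ldots,\alpha_n$, with indices modulo $n$. The integrand of $\Tr\mb T^n$, including the area elements, has the expansion
\beq
\Big(\frac{\omega}{2\pi i}\Big)^{\frac{n(d-1)}2}e^{i\omega\Theta}\Big(F+\frac{F^{(1)}}{\omega}+\ldots\Big),
\qquad\Theta=\sum_{i=1}^n\frac{L(\alpha_{i+1},\alpha_i)}{c_{l_i}} .
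\eeq
The functions $F$ and $F^{(1)}$ are obtained by multiplying the explicit kernels (\ref{Tpos}) and taking the matrix trace. The stationary points of the travel time $\Theta$ obey Snell's law and are the closed rays $\gamma$.

Assume in addition that, for periods in ${\rm supp}\,\hat\rho$, the Hessian $\Theta''$ is invertible, and that $\hat\rho=1$ near these periods. A ray which is an $r_\gamma$-fold repetition gives $n/r_\gamma$ stationary points. The stationary phase theorem \cite[Thm.\ 7.7.5]{Hor} turns (\ref{main}) into
\beq\label{po}
\sum_j\rho(\omega-\omega_j)\sim\frac1{2\pi i}\frac{d}{d\omega}\sum_\gamma\frac{{\cal A}_\gamma}{r_\gamma},\qquad
{\cal A}_\gamma\sim\frac{e^{i\omega\Theta-i\pi\sigma_\gamma/2}}{|\det\Theta''|^{1/2}}
\Big[F+\frac{C_\gamma}{\omega}+\ldots\Big].
\eeq
This is a complete asymptotic series, and $\sigma_\gamma$ is the number of negative eigenvalues of $\Theta''$. Let lower indices denote derivatives and $\Theta^{ab}$ the inverse Hessian. The first correction is
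\begin{align}\label{corr}
C_\gamma={}&F^{(1)}+\frac i2\Theta^{ab}F_{ab}-\frac i2\Theta^{ab}\Theta^{cc'}\Theta_{abc}F_{c'}
-\frac i8F\,\Theta^{ab}\Theta^{a'b'}\Theta_{aba'b'}\nonumber\\
&+iF\Big(\frac18\Theta^{ab}\Theta^{a'b'}+\frac1{12}\Theta^{aa'}\Theta^{bb'}\Big)\Theta^{cc'}\Theta_{abc}\Theta_{a'b'c'} .
\end{align}

As an example, take a chord of length $L$ which is normal to $\C$ at both ends, with curvature tensors $W_1$ and $W_2$ there. In common transverse coordinates, neighbouring chords have the length
\[
\ell=L+\frac{|\mb x_1-\mb x_2|^2}{2L}-\frac12\mb x_1\cdot W_1\mb x_1-\frac12\mb x_2\cdot W_2\mb x_2+\ldots
\]
The Hessian is invertible if ${\cal D}=\det[(1-LW_1)(1-LW_2)-1]\ne0$.

Suppose first that the chord is traversed both ways as a pressure wave. The scalar Dirichlet problem with wave number $k_\rp$ has the same operator with $A_{\rp\rp}$ replaced by $-1$. From (\ref{a}), for small $p$,
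\[
A_{\rp\rp}=-\Big[1-\frac{8p^2}{\kappa^3k_\rp^2}+\frac{4iH}{\kappa^2k_\rp}+\ldots\Big].
\]
At the end $j$, the factor $p^2$ contributes $-ik_\rp\Delta_j\ell$ through (\ref{Tpos}) and $\frac i2k_\rp\Delta_j\ell$ through the second term of (\ref{corr}). Here $\Delta_j\ell=(d-1)/L-H_j$. All other terms cancel in the ratio of the two weights, which is
\beq
\frac{{\cal A}_{\rp\rp}}{{\cal A}_{\rm Dir}}=1+\frac{4i}{\kappa^3k_\rp}
\Big[(\kappa-1)(H_1+H_2)+\frac{2(d-1)}L\Big]+O(\omega^{-2}).
\eeq

Now let the wave travel one way as a pressure wave and return as a shear wave. Plane waves do not convert at normal incidence, so the leading order formula of \cite{Cou92,TS07} gives this ray the weight zero. For small $p$, the two conversions are $\mb v=4i\kappa^{-1}\bs\xi\,\Phi$ and $\Phi=-4ik_\rs^{-2}\bs\xi\cdot\mb v$. Their product is $16\kappa^{-2}\nabla_1\ell\cdot\nabla_2\ell$. Only the second term of (\ref{corr}) survives, and it replaces $\nabla_1\ell\cdot\nabla_2\ell$ by $-i(d-1)/[(k_\rp+k_\rs)L]$. Each of the two rays of this kind thus has the weight
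\beq
{\cal A}_{\rp\rs}=-\frac{16\,i\,(d-1)}{\kappa^2(k_\rp+k_\rs)L}\Big(\frac{\sqrt\kappa}{1+\kappa}\Big)^{d-1}
\frac{e^{i(k_\rp+k_\rs)L-i\pi\sigma_\gamma/2}}{|{\cal D}|^{1/2}}\,\big[1+O(\omega^{-1})\big].
\eeq
This contribution at the period $L/c_\rp+L/c_\rs$ is non-zero for every material.

\subsection{The mean density of modes}

The determinant (\ref{D}) also yields the curvature correction to the mean density. We define the latter, as usual, through the small $t$ expansion of $Z(t)=\sum_je^{-t\omega_j^2}$, which proceeds in powers $t^{(k-d)/2}$, $k\ge0$ \cite{Gru96}. We will show that the third term is
\beq\label{bdef}
b\,(4\pi)^{-d/2}\,(c_\rs^2t)^{1-d/2}\int_\C H
\eeq
and compute the constant $b$. We set $c_\rs=1$.

For comparison we take ${\cal L}$ with the boundary conditions $\mb u_T=0$, $\nabla\cdot\mb u=0$, and denote its heat trace by $Z_0$. This problem decouples. The pressure modes are gradients of Dirichlet eigenfunctions, and the shear modes do not depend on $\lambda$. Hence $Z_0(t)=Z_{\rm vec}(t)+Z_{\rm Dir}(\kappa^2t)-Z_{\rm Dir}(t)$, where $Z_{\rm vec}$ belongs to the vector Laplacian with the same boundary conditions.

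For a Laplacian with Dirichlet conditions on some components and Robin conditions $\partial_yu=Su$ on the others, each component contributes $H/3$ in place of $bH$, and each Robin component a further $2S$ \cite{BG90}. Here $\partial_yu_n=-Hu_n$, so the comparison problem has
\beq
b_0=\frac{\kappa^{2-d}+d-7}{3}.
\eeq

We compare the two problems through boundary operators at imaginary frequency, $\omega^2=-\zeta<0$, following the idea of \cite{BFK92}. Let ${\cal P}$ map a boundary displacement to the solution in $\Omega$, and let $\Lambda$ map it to the traction. By Green's formula, the free and clamped resolvents differ by ${\cal P}\Lambda^{-1}{\cal P}^\dagger$, and $\partial_\zeta\Lambda={\cal P}^\dagger{\cal P}$. The same holds for the comparison problem with $\Lambda_0:u_n\mapsto\kappa^2\nabla\cdot\mb u=\zeta\Phi$, taken at $\mb u_T=0$. For a large integer $m$, therefore,
\beq\label{krein}
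\int_0^\infty t^{m-1}e^{-\zeta t}(Z-Z_0)\,dt
=\Tr(-\partial_\zeta)^{m-1}(\Lambda^{-1}\partial_\zeta\Lambda)
-\Tr(-\partial_\zeta)^{m-1}(\Lambda_0^{-1}\partial_\zeta\Lambda_0).
\eeq

Both $\Lambda$ and $\Lambda_0$ are classical pseudodifferential operators with the parameter $\sqrt\zeta$ \cite{BFK92,Gru96}. Their symbols follow from Sec.\ \ref{sec:T} with $\nu_l=(p^2+\zeta/c_l^2)^{1/2}$ and $q_l^2=-\nu_l^2$. By (\ref{pol}) and (\ref{M}),
\[
\det\Lambda\simeq{\rm const}\cdot\frac{D\,\det(N_\rs-W_\perp)}{N_\rp\tilde N-p^2},\qquad
\Lambda_0\simeq\frac{\zeta\tilde N}{N_\rp\tilde N-p^2}.
\]
The leading symbols are invertible for all $(\bs\xi,\zeta)\ne0$, $\zeta\ge0$. Indeed, $D_0/\zeta\ge(1-\kappa^{-2})p^2/2+\zeta/4$, and $(\nu_\rp\nu_\rs-p^2)/\zeta$ is positive and finite up to $\zeta=0$. The traces can thus be expanded in integrals of symbols. The right side of (\ref{krein}) becomes
\beq\label{logdet}
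-\int_\C d\alpha\int\frac{d\bs\xi}{(2\pi)^{d-1}}\,(-\partial_\zeta)^m
\ln\frac{D\,\det(N_\rs-W_\perp)}{\zeta\tilde N}+O(\zeta^{(d-3)/2-m}),
\eeq
with the logarithm expanded to first order in $W$. Its linear part is
\beq\label{lin}
\frac{X\nu_\rp+Y\nu_\rs}{D_0}+\frac{d-3}{2}\Big(\frac{Kp^2}{\nu_\rs^3}-\frac H{\nu_\rs}\Big)-\frac{2H_\perp}{\nu_\rs}.
\eeq

Averaging over $\ee$ replaces $K$ by $H/(d-1)$ and $H_\perp$ by $(d-2)H/(d-1)$. The expression (\ref{lin}) is homogeneous of degree $-1$ in $(p,\sqrt\zeta)$, so the radial integral becomes an integral over $\zeta$ at $p=1$. On the left of (\ref{krein}), the power $t^{1-d/2}$ produces $\Gamma(m+1-d/2)\,\zeta^{d/2-1-m}$. Comparing coefficients, an averaged term $Hg(\zeta)$ contributes $-2\langle g\rangle$ to $b$, where
\beq
\langle g\rangle=\frac{\sqrt\pi}{\Gamma(\frac{d-1}2)\,\Gamma(m+1-\frac d2)}
\int_0^\infty\zeta^{m-d/2}\,(-\partial_\zeta)^mg\;d\zeta .
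\eeq
By partial integration this is the same for all integers $m>d/2-1$.

The beta integral gives $\langle\nu_\rs^{-1}\rangle=1$ and $\langle\nu_\rs^{-3}\rangle=d-1$, so the middle term of (\ref{lin}) drops out. The first term averages to $Hf/(d-1)$ with
\beq
f(\zeta)=-\frac{\zeta\nu_\rs\big[1-(\kappa^2+\zeta)^{-1}\big]+\zeta^2\nu_\rp/\nu_\rs^2+(d-2)\,\nu_\rs(\nu_\rp\nu_\rs-1)}
{2\,[(1+\zeta/2)^2-\nu_\rp\nu_\rs]},
\eeq
where now $\nu_\rs=\sqrt{1+\zeta}$ and $\nu_\rp=\sqrt{1+\zeta/\kappa^2}$. {\em For every smooth free body, the third term of $Z(t)$ is thus (\ref{bdef}) with}
\beq\label{b}
b=\frac{\kappa^{2-d}+d-7}{3}+\frac{4(d-2)-2\langle f\rangle}{d-1}.
\eeq

For $d=2$ we have $\langle f\rangle=f(0)=-1$ and $b=2/3$. For a body with $n_{\rm h}$ holes, the constant term in $Z(t)$ and in the mean counting function is therefore
\beq
(1-n_{\rm h})/3,
\eeq
whatever the material. The number of holes of a plate is thus determined by its in-plane spectrum. For $d=3$,
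\beq
b=\frac{2+\kappa^{-1}}3+\int_0^\infty\frac{f'(\zeta)}{\sqrt\zeta}\,d\zeta ,
\eeq
and the mean counting function gains the term $b\,k_\rs\int_\C H/(4\pi^2)$.

There are two simple checks. For $d=3$, the part of (\ref{logdet}) independent of $W$ leads to the surface term $k_\rs^2|\C|\,(3-3\kappa^{-2}+2\kappa^{-4})/[16\pi(1-\kappa^{-2})]$ known from \cite{DMO60,CFLV}. For a clamped body, the argument of the logarithm is $(N_\rp\tilde N-p^2)/(\zeta\tilde N)$. At $\kappa=1$ the same calculation then gives $b=d/3$, the value for $d$ Dirichlet Laplacians.

The coefficient stated for the free body in \cite{Liu24} has the form of $b_0$, which belongs to the comparison problem. For $d=2$ it is $-4/3$, in conflict with (\ref{b}).

\section{Conclusion}

The elastic transfer operator exists to all orders in every dimension, and its traces reproduce the spectral density with an error smaller than any power of the wave length. Its first correction is governed by the reflection matrix (\ref{a}). It couples SH waves to the other modes and gives a finite weight to periodic rays which are invisible at leading order. The same calculation fixes the curvature term of the mean density.

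Our trace formula holds for a fixed range of periods, and its expansion is not uniform near grazing or critical incidence. Closed rays with such incidence, and closed Rayleigh rays, are shown to matter only at their own periods, but we have not computed their weights. For Rayleigh rays the necessary ingredients are in \cite{Han11}. The other two cases call for a uniform approximation of the operators $N_l^\pm$ near $p=k_l$.

\end{document}
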